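# Critical loci of Hamiltonians and the Yau–Zaslow formula in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over the complex numbers, the Yau–Zaslow formula counts the rational curves in a linear system on a K3 surface, each weighted by the Euler characteristic of its compactified Jacobian. We ask what remains of this statement in characteristic $p$. In every characteristic, we identify the space of stable maps with the critical locus of a general Hamiltonian on a moduli space of $1$-dimensional sheaves. The multiplicity of a rational curve is therefore a Milnor number, and is given by a higher genus version of Ogg's formula. We show that it equals the Euler characteristic as soon as $p>2\delta+1$ for every branch of the curve, and that this bound is optimal. For curves with double points and $p\neq 2$, we give a necessary and sufficient condition for equality in terms of binomial coefficients.

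## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge 0$ and let $X$ be a smooth projective surface over $k$ with $H^1(X,\mathcal O_X)=0$. Let $C\subset X$ be an integral rational curve of arithmetic genus $g\geq1$, with normalization $\nu:\mathbb P^1\to C$, and assume that $\omega_X$ is trivial in a neighborhood of $C$. The *multiplicity* $m(C)$ is the length at $\nu$ of the moduli space of genus $0$ stable maps to $X$. We call $C$ *rigid* if $m(C)$ is finite. We study this number in three situations:

* **(A)** Theorem 1.2: $C$ and $p$ are arbitrary. Then $m(C)$ is a Milnor number.
* **(B)** Theorem 1.4: the branches of $C$ are mild compared with $p$. Then $m(C)$ is the Euler characteristic $e(\overline J(C))$ of the compactified Jacobian.
* **(C)** Theorem 1.6: $C$ has only double points and $p\ne2$. We determine exactly when $m(C)=e(\overline J(C))$.

Section 2 illustrates (B) and (C). We prove (A) in Section 3, (B) in Sections 4 and 5, and (C) in Section 6. Section 7 compares the two multiplicities in an example.

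Our assumptions hold in two familiar settings:

1. $X$ is a K3 surface and $C$ is any singular integral rational curve.
2. $X$ is a rational surface and $C$ is disjoint from an anticanonical curve $D$. A curve which meets $D$ only at points where both are smooth is brought into this position by blowing up. This includes the maximally tangent curves whose multiplicities over $\mathbb C$ are studied in [CGKT].

### 1.1. The Yau–Zaslow formula

Define integers $N_g$ by
$$\sum_{g\ge0}N_gq^g=\prod_{n\ge1}(1-q^n)^{-24}=1+24q+324q^2+3200q^3+\cdots.$$
Let $|L|$ be a complete linear system of curves of genus $g$ on a complex K3 surface, all of whose members are integral. Following Yau and Zaslow [YZ], Beauville [Bea] proved that
$$\sum_{C\in|L|\text{ rational}}e(\overline J(C))=N_g. \tag{1.1}$$
Fantechi, Göttsche and van Straten [FGS] then interpreted $e(\overline J(C))$ as the multiplicity $m(C)$.

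Kleiman [Kle] asks when the curve counting conjectures of Göttsche hold in positive characteristic. The Yau–Zaslow formula is the case of rational curves on K3 surfaces, and it is the case treated here.

Two things can go wrong in characteristic $p$. Rational curves may move, as they do in a quasi-elliptic fibration. Moreover, the Euler characteristic of a fibration can no longer be computed from those of its fibers, because of wild ramification. For $g=1$, the correction is the Swan conductor in Ogg's formula [Ogg]. We know of no earlier result of this kind for $g\geq2$.

We keep the hypothesis of [Bea] that all members of $|L|$ are integral whenever we sum over a linear system. The results on individual curves do not need it.

### 1.2. Overview of methods

Denote by $B\subset|C|$ the open set of integral curves contained in a fixed neighborhood of $C$ on which $\omega_X$ is trivial. Let
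$$h:M\to B$$
be the relative compactified Jacobian, parametrizing torsion-free sheaves of rank $1$ with $\chi=0$. By Mukai [Muk], $M$ is nonsingular and symplectic. We check the nonsingularity in all characteristics by the dimension count of [CGKT, §3].

For a function $\xi$ on $B$, the Hamiltonian vector field of $\xi\circ h$ is an infinitesimal translation by the Jacobian. Over $\mathbb C$, see [DM]. Our main observation is that for general $\xi$, a family of sheaves fixed by this one vector field already has enough endomorphisms to come from a family of maps $\mathbb P^1\to X$. This proves (A).

For (B), we compute the Milnor number on the base, from the characteristic cycle of $Rh_*\mathbb F_\ell$. Over $\mathbb C$, a microlocal study of such direct images was made by Migliorini and Shende [MS]. In characteristic $p$, a theorem of Saito and Yatagawa [SY], which refines one of Deligne and Illusie [Ill], reduces the question to the action of $p$-groups on the cohomology of the fibers. We control this action by an equivariant form of Beauville's argument with freely acting torsion line bundles.

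The proof of (C) is an explicit calculation with deformations.

### 1.3. Multiplicities as Milnor numbers

Write $\widetilde{\mathcal O}=\nu_*\mathcal O_{\mathbb P^1}$ and $F_C=\nu_*\mathcal O_{\mathbb P^1}(-1)$, so that $F_C\in \overline J(C)=h^{-1}[C]$. The tangent space of $B$ at $[C]$ is $H^0(\mathcal O_C(C))\cong H^0(\omega_C)$. Hence
$$T^*_{[C]}B\cong H^1(C,\mathcal O_C)\cong\bigoplus_{P\in \operatorname{Sing}C}\widetilde{\mathcal O}_P/\mathcal O_{C,P}. \tag{1.2}$$

**Definition 1.1.** A regular function $\xi$ on a neighborhood of $[C]$ in $B$ is *general at $C$* if $d\xi([C])$ corresponds under (1.2) to a collection $(\theta_P)$ with $\mathcal O_{C,P}[\theta_P]=\widetilde{\mathcal O}_P$ for all $P$.

Such functions exist. It is enough that $\theta_P$ takes distinct values, and has nonzero derivative, at the points of $\nu^{-1}(P)$.

**Theorem 1.2.** *Let $\xi$ be general at $C$ and put $f=\xi\circ h$. Then $F_C$ is the only critical point of $f$ on $\overline J(C)$. The completion of the critical scheme of $f$ at $F_C$ is isomorphic to the completion of the space of stable maps at $\nu$.*

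*Consequently, $m(C)$ is the Milnor number of $f$ at $F_C$. If $C$ is rigid, then*
$$m(C)=\sum_i(-1)^{i+1}\bigl(\dim\phi^i+\operatorname{Sw}\phi^i\bigr), \tag{1.3}$$
*where the $\phi^i$ are the groups of vanishing cycles of $f$ at $F_C$ and $\operatorname{Sw}$ is the Swan conductor.*

For $g=1$, equation (1.3) is Ogg's formula for an irreducible fiber.

For $b\in\mathbb P^1$, let
$$\delta(b)=\dim\operatorname{coker}\bigl(\widehat{\mathcal O}_{X,\nu(b)}\to\widehat{\mathcal O}_{\mathbb P^1,b}\bigr)$$
be the $\delta$-invariant of the corresponding branch of $C$.

**Definition 1.3.** The curve $C$ is *tame* if $p=0$, or if $p>2\delta(b)+1$ for all $b\in\mathbb P^1$.

This puts no bound on the number of singularities, or on the way in which different branches meet.

**Theorem 1.4.** *If $C$ is tame, then $C$ is rigid and $m(C)=e(\overline J(C))$.*

Here $e$ is the $\ell$-adic Euler characteristic. The proof does not use [FGS]. We deduce the Yau–Zaslow formula in characteristic $p$.

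**Theorem 1.5.** *Let $X$ be a K3 surface in characteristic $p>0$ and let $|L|$ be a complete linear system of genus $g\ge2$ all of whose members are integral.*

1. *The sum of $m(C)$ over the rigid rational curves in $|L|$ is at most $N_g$. It equals $N_g$ if $|L|$ has finitely many rational members.*
2. *If all rational members are tame, then there are finitely many of them and (1.1) holds. This is always the case when $p>2g+1$.*

Part (1) is what lifting to characteristic $0$ leads one to expect. The main work lies in evaluating the summands.

### 1.4. Contribution of curves with double points

If $p\neq2$, a singularity of multiplicity $2$ has a formal equation $y^2=x^n$. It has one branch when $n=2d+1$, and is then said to be of type $A_{2d}$.

**Theorem 1.6.** *Assume that $p\ne2$ and that all singular points of $C$ have multiplicity $2$. Let those with one branch be of types $A_{2d_1},\dots,A_{2d_s}$. Then*
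$$m(C)\ \ge\ e(\overline J(C))=\prod_{i=1}^s(d_i+1).$$
*Equality holds if and only if none of the integers $\binom{2d_i+1}{d_i}$ vanishes in $k$.*

Together with Theorem 1.5(1), this gives the following.

**Corollary 1.7.** *In the setting of Theorem 1.5, assume that $p\neq2$ and that the rational members of $|L|$ have only double points. Then the following are equivalent.*

1. *There are finitely many rational members and (1.1) holds.*
2. *No rational member has a point of type $A_{2d}$ with $p\mid\binom{2d+1}{d}$.*

**Remark 1.8.** We do not give a closed formula for $m(C)$ in the remaining cases. No formula depending only on $C$ exists, as Section 7 shows.

## 2. Illustration of the results

### 2.1. The bound in Theorem 1.4

Let $p$ be odd and $d\geq1$. Let $q(x)$ be a polynomial of degree $d$ with distinct nonzero roots, and consider the rational curve
$$y^2q(x)^2=x^{2d+1}$$
in $\mathbb P^1\times\mathbb P^1$. It has a point of type $A_{2d}$ at the origin, $d$ nodes on $y=\infty$, and no other singularities. Blow up its intersection with a general curve of bidegree $(2,2)$. The strict transform $C$ is then disjoint from an anticanonical curve, so Theorem 1.6 applies.

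For $d=(p-1)/2$ we have $p\mid\binom{p}{d}$, and thus $m(C)>e(\overline J(C))$. Therefore the strict inequality in Definition 1.3 cannot be relaxed for any odd $p$.

Below this bound the behavior is irregular:

| singularity | $A_2$ | $A_4$ | $A_6$ | $A_8$ | $A_{10}$ |
|---|---|---|---|---|---|
| $e(\overline J(C))$ | 2 | 3 | 4 | 5 | 6 |
| odd $p$ with $m(C)>e(\overline J(C))$ | 3 | 5 | 5, 7 | 3, 7 | 3, 7, 11 |

### 2.2. Double planes

Let $p$ be odd and let $X$ be the K3 surface $w^2=G(x,y,z)$, where $G$ is a smooth sextic whose restriction to no line is a square. The preimages of lines form a linear system of integral curves of genus $2$ with only double points.

The preimage of a line is rational when the restriction of $G$ has exactly two roots of odd multiplicity. The possibilities are:

| multiplicities of the roots | $(2,2,1,1)$ | $(4,1,1)$ | $(3,2,1)$ | $(3,3)$ | $(5,1)$ |
|---|---|---|---|---|---|
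| $e(\overline J(C))$ | 1 | 1 | 2 | 4 | 3 |

By Corollary 1.7, these weights add up to $324$ whenever $p\ge7$. For $p=5$ they do so if and only if the last type is absent. For $p=3$ they do so if and only if the third and fourth types are absent.

The exception for $p=5$ occurs. Consider the affine space of sextics $G=x^5z+yG_5$, with $G_5$ an arbitrary quintic. The line $y=0$ is of type $(5,1)$. A general such $G$ is smooth: a singularity at a given point with $y\ne0$ imposes three conditions, and one with $y=0$ forces $G_5(0,0,1)=0$.

On any other line, $G$ restricts to an arbitrary sextic with a prescribed value at one point. In this $6$-dimensional space, the squares have codimension $3$, and the sextics divisible by the square of a quadric have codimension $2$. So for general $G$ all members are integral and finitely many are rational. In characteristic $5$ we then have
$$\sum_C e(\overline J(C))<\sum_C m(C)=324.$$

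## 3. The critical locus of a general Hamiltonian

For the proof of Theorem 1.5 we need to work over a base. In this section $R$ is either $k$, or a complete discrete valuation ring with residue field $k$. In the second case $X$ is a K3 surface, and we are given a projective lift of $X$ and of $L=\mathcal O_X(C)$ to $R$. In both cases the linear system is $\mathbb P^g_R$.

We fix a trivialization of the relative canonical bundle near $C$ and define $h:M\to B$ over $R$ as in Section 1.2. By [AK, AIK], $h$ is proper and flat, with projective fibers of dimension $g$. Differentials are taken relative to $R$. The letter $A$ denotes an Artinian local $R$-algebra with residue field $k$.

The first lemma and its proof follow [CGKT, §3].

**Lemma 3.1.** *Let $F\in M(k)$. The $A$-points of $M$ at $F$ are the flat deformations of $F$ as a sheaf on $X$. The scheme $M$ is smooth over $R$ of relative dimension $2g$.*

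*Proof.* Let $\mathcal F$ be a flat deformation on $X_A$. Since $F$ is pure of dimension $1$, there is a locally free resolution
$$0\to E_1\xrightarrow{\varphi}E_0\to\mathcal F\to0. \tag{3.1}$$
The section $\det\varphi$ annihilates $\mathcal F$ and defines a flat deformation $\mathcal C$ of the support of $F$. It belongs to $B(A)$ because $H^1(\mathcal O_X)=0$. Any other flat family of curves carrying $\mathcal F$ agrees with $\mathcal C$ over the smooth locus of the support, and hence everywhere. This proves the first claim.

We have $\operatorname{Hom}(F,F)=k$, and so $\operatorname{Ext}^2(F,F)=k$ by Serre duality. Riemann–Roch gives $\chi(F,F)=-C^2=2-2g$. Thus the tangent space $\operatorname{Ext}^1(F,F)$ of $M_k$ has dimension $2g=\dim M_k$. The same argument applies to the generic fiber, and $M$ is flat over $R$. ∎

Let $\mathcal F\in M(A)$ have support $\mathcal C$. The pullback of $T_B$ to $\operatorname{Spec}A$ is $H^0(\mathcal O_{\mathcal C}(\mathcal C))=H^0(\omega_{\mathcal C})$, so the pullback of $\Omega_B$ is $H^1(\mathcal O_{\mathcal C})$.

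**Lemma 3.2.** *A covector $a\in H^1(\mathcal O_{\mathcal C})$ satisfies $a\circ dh=0$ at the $A$-point $\mathcal F$ if and only if its image in $H^1(\mathcal{E}nd\,\mathcal F)$ is zero.*

*Proof.* The pullback of $T_M$ is $\operatorname{Ext}^1(\mathcal F,\mathcal F)$. The perfect complex $R\operatorname{Hom}(\mathcal F,\mathcal F)$ has a minimal model $A\to A^{2g}\to A$. Its first differential vanishes, because the identity of $F$ lifts. Its second differential then vanishes by duality. Hence the Serre pairing
$$(\epsilon,\epsilon')\mapsto\operatorname{tr}(\epsilon\circ\epsilon')\in H^2(\omega_{X_A})=A$$
on $\operatorname{Ext}^1(\mathcal F,\mathcal F)$ is perfect. Here we use $\mathcal F\otimes\omega\cong\mathcal F$.

With the resolution (3.1), define a map of complexes
$$\tau:\mathcal Hom^\bullet(E_\bullet,E_\bullet)\to[\mathcal O_{X_A}\to\mathcal O_{X_A}(\mathcal C)]\simeq\mathcal O_{\mathcal C}(\mathcal C)[-1].$$
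In degree $0$ it sends $(\alpha_0,\alpha_1)$ to $\operatorname{tr}\alpha_0-\operatorname{tr}\alpha_1$. In degree $1$ it sends $\beta:E_1\to E_0$ to $\operatorname{tr}(\varphi^{-1}\beta)$. Its composite with the projection to $\mathcal O_{X_A}$ is the usual trace.

The map $\tau$ induces an $\mathcal O_{\mathcal C}$-linear map $\mathcal Ext^1(\mathcal F,\mathcal F)\to\mathcal O_{\mathcal C}(\mathcal C)$. Since
$$\det(\varphi+\varepsilon\beta)=\det\varphi\cdot\bigl(1+\varepsilon\operatorname{tr}(\varphi^{-1}\beta)\bigr)\qquad(\varepsilon^2=0),$$
the induced map $\operatorname{Ext}^1(\mathcal F,\mathcal F)\to H^0(\mathcal O_{\mathcal C}(\mathcal C))$ is $dh$.

Let $\iota(a)$ be the image of $a$ in $H^1(\mathcal End\,\mathcal F)\subset\operatorname{Ext}^1(\mathcal F,\mathcal F)$. The local-to-global spectral sequence is multiplicative. So the image of $\iota(a)\circ\epsilon$ in $H^1(\mathcal Ext^1(\mathcal F,\mathcal F))$ is, up to sign, the cup product of $a$ with the image of $\epsilon$ in $H^0(\mathcal Ext^1(\mathcal F,\mathcal F))$. Applying $\tau\otimes\omega$, we get
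$$\operatorname{tr}(\iota(a)\circ\epsilon)=\pm\, a\cup dh(\epsilon)\quad\text{in }H^1(\omega_{\mathcal C})\cong H^2(\omega_{X_A}).$$
The lemma follows because the pairing is perfect. ∎

**Lemma 3.3.** *For $\mathcal F\in M(A)$, the algebra $\mathcal End\,\mathcal F$ is commutative and contains $\mathcal O_{\mathcal C}$. The quotient has finite support.*

*Proof.* Let $j:V\to\mathcal C$ be the smooth locus. The sheaves $\mathcal F$ and $\mathcal O_{\mathcal C}$ are successive extensions of torsion-free sheaves on the closed fiber, so they have no sections with finite support. On $V$ the sheaf $\mathcal F$ is invertible. Therefore $\mathcal O_{\mathcal C}\subset\mathcal End\,\mathcal F\subset j_*\mathcal O_V$. ∎

Let $Z\subset M$ be the zero scheme of $dh$.

**Theorem 3.4.**

1. *The $k$-points of $Z$ are the sheaves $F_{C'}$ for the rational curves $C'$ in $B$.*
2. *Let $\xi$ be general at $C$ and let $f=\xi\circ h$. Then $F_C$ is the only critical point of $f$ on $\overline J(C)$. The completions of $Z$ and of $\operatorname{Crit}(f)$ at $F_C$ coincide, and they prorepresent the functor of deformations of the stable map $\nu$.*

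*Proof.* (1) Let $F\in M(k)$ have support $C'$. Then $\mathcal End\,F$ is the structure sheaf of a partial normalization $C''$ of $C'$, and $H^1(\mathcal O_{C'})\to H^1(\mathcal O_{C''})$ is surjective. By Lemma 3.2, $F$ lies in $Z$ if and only if $C''\cong\mathbb P^1$. In that case $F$ is a line bundle on $\mathbb P^1$ with $\chi=0$.

(2) Suppose that $F\in\overline J(C)$ is critical. By Lemma 3.2 and (1.2), every $\theta_P$ lies in $(\mathcal End\,F)_P$. Hence $\mathcal End\,F=\widetilde{\mathcal O}$ and $F=F_C$.

A deformation of $\nu$ over $A$ is the same as a coherent commutative $\mathcal O_{X_A}$-algebra $\mathcal A$, flat over $A$, with $\mathcal A\otimes k=\widetilde{\mathcal O}$. The curve $\operatorname{Spec}\mathcal A$ carries a unique line bundle lifting $\mathcal O(-1)$. Its direct image $\mathcal F$ is a deformation of $F_C$.

By Lemma 3.3 all endomorphisms of $\mathcal F$ commute with $\mathcal A$, so $\mathcal End\,\mathcal F=\mathcal A$. In particular $\mathcal F$ determines $\mathcal A$. Since $H^1(\mathcal A)=0$, Lemma 3.2 shows that $\mathcal F\in Z(A)$. We obtain inclusions
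$$\operatorname{Def}_\nu(A)\subset Z(A)\subset\operatorname{Crit}(f)(A).$$

Conversely, let $\mathcal F$ be an $A$-point of $\operatorname{Crit}(f)$ at $F_C$ and put $\mathcal A=\mathcal End\,\mathcal F$. By Lemma 3.2, the class $d\xi\in H^1(\mathcal O_{\mathcal C})$ dies in $H^1(\mathcal A)$. It is therefore the coboundary of a section of $\mathcal A/\mathcal O_{\mathcal C}$.

Now apply the reduction map
$$\rho:\mathcal A\to\mathcal End\,F_C=\widetilde{\mathcal O}.$$
We get a section of $\widetilde{\mathcal O}/\mathcal O_C$ with coboundary $d\xi([C])$. By (1.2) this section is $(\theta_P)$. So the image of $\rho$ is a subalgebra containing $\mathcal O_C$ and all the $\theta_P$, and $\rho$ is surjective.

Choose a local section $s$ of $\mathcal F$ whose reduction generates $F_C$ over $\widetilde{\mathcal O}$. By Nakayama's lemma, the map $\mathcal A\to\mathcal F$, $a\mapsto as$, is surjective. It is injective, because $\mathcal A$ is commutative and acts faithfully. Hence $\mathcal F$ is an invertible $\mathcal A$-module, $\mathcal A$ is flat over $A$, and $\rho$ identifies $\mathcal A\otimes k$ with $\widetilde{\mathcal O}$. Thus $\mathcal F$ comes from a deformation of $\nu$. ∎

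Theorem 1.2 follows from Theorem 3.4 with $R=k$, together with Theorem 4.1 below.

## 4. Vanishing cycles and wild ramification

We collect the results on étale sheaves and on curves that are used in Section 5. Fix a prime $\ell\ne p$. If $p>0$, we choose $\ell$ to be a primitive root modulo $p$. Then
$$p\nmid|\mathrm{GL}_n(\mathbb F_\ell)|\quad\text{for }n<p-1. \tag{4.1}$$
If $p=0$, a $p$-group or pro-$p$ group means the trivial group.

### 4.1. Characteristic cycles

Let $U$ be a smooth variety over $k$, let $K$ be a constructible complex of $\mathbb F_\ell$-modules on $U$, and let $f:U\to\mathbb A^1$ be a function. For a closed point $u$, write $\phi_u(K,f)$ for the cone of the map from $K_u$ to the nearby cycles. Write $\operatorname{dimtot}$ for the alternating sum of $\dim+\operatorname{Sw}$ over the cohomology groups.

**Theorem 4.1** ([De1]). *If $u$ is an isolated critical point of $f$, its Milnor number is $(-1)^{\dim U-1}\operatorname{dimtot}\phi_u(\mathbb F_\ell,f)$.*

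**Theorem 4.2** ([Bei], [Sai]). *There are a closed conical subset $SS(K)\subset T^*U$ and a cycle $CC(K)$ supported on it, with the following properties.*

1. *If the section $df$ avoids $SS(K)$ on a punctured neighborhood of $u$, then*
$$-\operatorname{dimtot}\phi_u(K,f)=(CC(K),df)_u.$$
2. *If $h:U'\to U$ is proper and $U'$ is smooth, then every covector $a\in SS(Rh_*\mathbb F_\ell)$ satisfies $a\circ dh=0$ at some point of the fiber.*

We need the following special case of the main theorem of [SY].

**Theorem 4.3** ([SY]). *Let $K$ and $K'$ be constructible complexes on $U$. Assume that $U$ is a finite disjoint union of smooth connected locally closed subsets $U_i$, each with a finite étale Galois cover, of group $G_i$, that trivializes the cohomology sheaves of $K$ and $K'$. Assume that the virtual representations of $G_i$ defined by $K$ and $K'$ agree on every $p$-subgroup. Then $CC(K)=CC(K')$.*

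### 4.2. Two lemmas on curves

Both lemmas are known, and we include short proofs.

**Lemma 4.4.** *Let $\mathcal Y$ be a normal proper flat curve over a complete discrete valuation ring with algebraically closed residue field in which $\ell$ is invertible. Assume that the generic fiber is smooth and that the closed fiber $Y$ is reduced. Let $\Psi$ be the complex of nearby cycles of $\mathbb F_\ell$. Then $\mathcal H^0\Psi=\mathbb F_\ell$. At a point $y$ where $Y$ has one branch, $\dim\mathcal H^1(\Psi)_y=2\delta(Y,y)$.*

*Proof.* Since $Y$ is reduced, $\mathcal Y$ stays normal after any finite extension of the base. This gives the first claim.

After such an extension there is a semistable model $\rho:\mathcal Y'\to\mathcal Y$ [Liu], with closed fiber $Y'$. We may assume that $y$ is singular. Then $E=\rho^{-1}(y)$ is a connected nodal curve meeting the rest of $Y'$ in one point.

The stalk of $R^1\rho_*\mathcal O_{\mathcal Y'}$ at $y$ has finite length. Multiplication by a uniformizer on it has kernel $(\rho_*\mathcal O_{Y'}/\mathcal O_Y)_y$ and cokernel $H^1(E,\mathcal O_E)$. These have the same length, so $\delta(Y,y)=p_a(E)$.

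On the other hand, $\Psi_y$ is the cohomology of the nearby cycles of $\mathcal Y'$ along $E$. Its Euler characteristic is $e(E)$ minus the number of nodes of $Y'$ on $E$, which equals $1-2p_a(E)$. As $\Psi_y$ lies in degrees $0$ and $1$, the claim follows. ∎

**Lemma 4.5** (Tate [Tat]). *Let $D$ be a regular, geometrically integral curve over a field $K$ of characteristic $p>0$. Every singular point $y$ of $D_{\overline K}$ has one branch and satisfies $2\delta(D_{\overline K},y)\ge p-1$.*

*Proof.* We may assume that $K$ is separably closed. Let $D_n$ be the normalization of $D\otimes K^{1/p^n}$. The curves $D_n$ are universally homeomorphic to $D$ and are smooth for large $n$. So $y$ has one branch.

Take the last $n$ for which $D_n$ is not smooth at $y$. The normalization $D'$ of $D_n^{(p)}$ is a Frobenius twist of $D_{n+1}$, so it is smooth at $y$. The extension of discrete valuation rings $\mathcal O_{D',y}\subset\mathcal O_{D_n,y}$ is finite and purely inseparable of degree $p$. It is therefore generated by one element $w$.

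Over $\overline K$, the curve $D_n$ thus has an equation $w^p=\psi(u)$ with $r=\operatorname{ord}\psi'>0$. It is normalized by $u=z^p$. The generator $dw/\psi'(u)$ of its dualizing sheaf has order $r-pr$ in $z$. Hence $2\delta=(p-1)r$ for $(D_n)_{\overline K}$, which is a partial normalization of $D_{\overline K}$. ∎

## 5. Proof of Theorems 1.4 and 1.5

In Sections 5.1–5.3 we assume that $C$ is tame and that $R=k$.

### 5.1. Rigidity

**Lemma 5.1.** *The point $[C]$ is isolated in the set of rational curves of $B$. In particular, $C$ is rigid.*

*Proof.* Otherwise there is an integral curve $T\subset B$ through $[C]$ whose geometric generic member is rational. Let $K=k(T)$ and let $D$ be the normalization of the generic member $C_K$.

We first show that $D$ is smooth over $K$. This is clear for $p=0$, so let $p>0$ and fix a branch of $C_{\overline K}$. Pass to a discrete valuation ring over $[C]\in T$, in a finite extension of $K$ over which the normalization is $\mathbb P^1$ and the branch is a rational point. Normalize the total space of the family. Its closed fiber is integral of arithmetic genus $0$, so it is the normalization of $C$. The branch extends to a section, which specializes to a branch $b$ of $C$.

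The $\delta$-invariant of a branch is the supremum over $n$ of $\dim\operatorname{coker}(\mathcal O_X\to\mathcal O_{\mathbb P^1}/\mathfrak m^n)$. Each of these numbers is upper semicontinuous. So our branch satisfies $2\delta\le2\delta(b)<p-1$. As $D_{\overline K}$ is a partial normalization of $C_{\overline K}$, Lemma 4.5 shows that $D$ is smooth.

Let $\partial$ be a nonzero $k$-derivation of $K$ and let $s\in H^0(L)\otimes K$ be an equation of $C_K$. Since $T$ is embedded in $B$, the section $\partial s$ restricts to a nonzero element of $H^0(\omega_{C_K})$. In local coordinates $x,y$ on $X$, this element is a unit multiple of
$$\partial s\,\frac{dx}{s_y}=-\partial s\,\frac{dy}{s_x}.$$
Because $D$ is smooth, $\partial$ lifts locally to $\mathcal O_D$. Applying a lift to the identity $s=0$ on $D$ gives $\partial s\in(s_x,s_y)\mathcal O_D$. So the differential above is regular on $D$. This is impossible, since $D$ has genus $0$. ∎

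### 5.2. Wild monodromy of the nearby fibers

Let $S$ be the spectrum of the strict henselization of $B$ at $[C]$, and let $t\in S$ be a non-closed point. Let $\bar t$ be an algebraic closure of $t$ and put $\Gamma=\operatorname{Aut}(\bar t/t)$. Let $N$ be the normalization of the curve $C_{\bar t}$. It has positive genus by Lemma 5.1.

**Lemma 5.2.** *Every closed pro-$p$ subgroup $\Pi\subset\Gamma$ fixes a nonzero vector of $H^1(N,\mathbb F_\ell)$.*

*Proof.* Let $\mathcal C_S$ be the universal curve over $S$, let $j:N\to\mathcal C_S$ be the natural map, and put $\Psi=(Rj_*\mathbb F_\ell)|_C$. The group $\Gamma$ acts on $\Psi$, and proper base change gives
$$R\Gamma(C,\Psi)=R\Gamma(N,\mathbb F_\ell).$$
Smooth morphisms are locally acyclic. So on the smooth locus of $C$, the complex $\Psi$ is $\mathbb F_\ell$ with the trivial action.

To compute $\Psi$, choose a complete discrete valuation ring with algebraically closed residue field $k'$, and a map from its spectrum to $S$ sending the generic point to $t$ and the closed point to $[C]$. The same construction over this ring gives a complex $\Psi'$ on $C_{k'}$. The base change map $\Psi_{k'}\to\Psi'$ is an isomorphism on the smooth locus and on global cohomology. Its cone has finite support and no cohomology, so the map is an isomorphism.

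After a finite extension of the ring, the normalization $\mathcal Y$ of the pulled back family has smooth generic fiber. Its closed fiber is a partial normalization $\pi:Y\to C_{k'}$, and $\Psi'$ is the direct image of the nearby cycles of $\mathcal Y$.

By Lemma 4.4, $\mathcal H^0\Psi'=\pi_*\mathbb F_\ell$. This sheaf has no sections with finite support, so $\Gamma$ acts trivially on $\mathcal H^0\Psi$. We obtain a $\Gamma$-equivariant exact sequence
$$0\to H^1(Y,\mathbb F_\ell)\to H^1(N,\mathbb F_\ell)\to\bigoplus_{P\in\operatorname{Sing}C}\mathcal H^1(\Psi)_P,$$
with trivial action on the first term.

If $Y$ has a point with several branches, then $H^1(Y,\mathbb F_\ell)\neq0$ because $Y$ is irreducible, and we are done.

Otherwise $H^1(Y,\mathbb F_\ell)=0$. The group $\mathcal H^1(\Psi)_P$ is a module over the ring $\mathcal H^0(\Psi)_P=\prod_{\pi(y)=P}\mathbb F_\ell$, whose idempotents are fixed by $\Gamma$. So it splits equivariantly into summands indexed by the points $y$. By Lemma 4.4 these have dimension
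$$2\delta(Y,y)\le2\delta(b),$$
where $b$ is the branch of $C$ corresponding to $y$. By tameness and (4.1), $\Pi$ acts trivially on the image of $H^1(N,\mathbb F_\ell)$ in each summand. Hence it acts trivially on $H^1(N,\mathbb F_\ell)$, which is nonzero. ∎

**Proposition 5.3.** *For $\Pi$ as in Lemma 5.2, the class $\sum_i(-1)^i[H^i(\overline J(C_{\bar t}),\mathbb F_\ell)]$ is zero in the Grothendieck group of finite continuous $\mathbb F_\ell[\Pi]$-modules.*

*Proof.* Taking $\Pi$-invariants is exact on finite abelian $\ell$-groups. By Lemma 5.2, the $\Pi$-invariants of the Tate module of $\operatorname{Pic}^0(N)$ form a nonzero direct summand. The map $\operatorname{Pic}^0(C_{\bar t})\to\operatorname{Pic}^0(N)$ is surjective with $\ell$-divisible kernel. So for every $n$ there is a cyclic subgroup $H\subset\operatorname{Pic}^0(C_{\bar t})$ of order $\ell^n$ which is fixed pointwise by $\Pi$ and injects into $\operatorname{Pic}^0(N)$.

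As in [Bea], the group $H$ acts freely on $\overline J=\overline J(C_{\bar t})$. Indeed, if $F\otimes\eta\cong F$, then pulling back to $N$ and dividing by torsion shows that $\eta$ is trivial on $N$.

The quotient map $\overline J\to\overline J/H$ is an $H$-torsor over the fixed field of $\Pi$. Since $H$ is an $\ell$-group, the direct image of $\mathbb F_\ell$ is a successive extension of $\ell^n$ copies of the constant sheaf. Hence the class in question is $\ell^n$ times the corresponding class of $\overline J/H$. This holds for all $n$, and the Grothendieck group is a free abelian group, so the class is zero. ∎

### 5.3. Calculation of the Milnor number

*Proof of Theorem 1.4.* Put $K=Rh_*\mathbb F_\ell$. Stratify $B\setminus[C]$ by smooth connected subsets $B_i$ with Galois covers, of groups $G_i$, that trivialize the cohomology sheaves of $K$.

Each $B_i\times_BS$ has finitely many connected components, and they are normal. The monodromy group of a component is therefore the image in $G_i$ of the Galois group of its generic point. By Proposition 5.3, the virtual representation defined by $K$ vanishes on every $p$-subgroup of this image.

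The decompositions into components, and the reductions of the structure groups to these images, descend from $S$ to an étale neighborhood $(U,u)$ of $[C]$. We may assume that $u$ is the only point over $[C]$. Let $K'$ be the complex supported at $u$ with stalk $K_u=R\Gamma(\overline J(C),\mathbb F_\ell)$. Theorem 4.3 gives
$$CC(K|_U)=CC(K'). \tag{5.1}$$

Now let $\xi$ be general at $C$ and put $f=\xi\circ h$. By Theorem 3.4 and Lemma 5.1, $F_C$ is an isolated critical point of $f$ and the only one over $[C]$. Since $h$ is proper, it is the only one over a neighborhood of $[C]$. By Theorem 4.2(2), $d\xi$ avoids $SS(K|_U)$ on a punctured neighborhood of $u$. Therefore
$$m(C)=-\operatorname{dimtot}\phi_{F_C}(\mathbb F_\ell,f)=-\operatorname{dimtot}\phi_u(K,\xi)=-\operatorname{dimtot}\phi_u(K',\xi).$$
The first equality is Theorem 1.2 and the second is proper base change. The third follows from (5.1) and Theorem 4.2(1).

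Finally, $\phi_u(K',\xi)=K_u[1]$ with trivial inertia action. So the last term is $e(\overline J(C))$. ∎

### 5.4. The global count

*Proof of Theorem 1.5.* The line bundle $L$ is ample. Indeed $L^2>0$, and a curve of degree $0$ would be a proper component of any member meeting it. By [De2], the pair $(X,L)$ lifts to a complete discrete valuation ring $R$ of characteristic $0$ with residue field $k$.

Geometric integrality is an open condition in proper flat families, so $B=\mathbb P^g_R$. Thus the scheme $Z$ of Section 3 is proper over $R$. Apply Theorems 3.4 and 1.4 over an algebraic closure of the fraction field. Together with Beauville's formula (1.1), they show that the generic fiber of $Z$ has length $N_g$.

Let $C\in|L|$ be a rigid rational curve. By Theorem 3.4(2),
$$\widehat{\mathcal O}_{Z,F_C}\cong R[[t_1,\dots,t_{2g}]]\big/(\partial f/\partial t_1,\dots,\partial f/\partial t_{2g}),$$
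and the reduction of this ring has length $m(C)<\infty$. The $2g$ derivatives and a uniformizer of $R$ thus form a regular sequence. So the ring is free of rank $m(C)$ over $R$. As $R$ is complete, its spectrum is open and closed in $Z$.

Comparing generic fibers gives $\sum m(C)\le N_g$. If there are finitely many rational members, then these subschemes cover the closed fiber of $Z$ by Theorem 3.4(1). By properness they cover $Z$, and equality holds. This proves (1).

Part (2) follows from (1) and Theorem 1.4, since every branch has $\delta(b)\le g$. ∎

## 6. Proof of Theorem 1.6

At each singular point $P$ choose formal coordinates in which $C$ is $y^2=x^n$, and put $d=\lfloor n/2\rfloor$. The numbers $n$ and $d$, and the variables below, depend on $P$. We omit this index.

### 6.1. The Euler characteristic

On a curve with double points, every torsion-free sheaf of rank $1$ is a line bundle on a unique partial normalization $C'$ [Bas]. So $\overline J(C)$ is a disjoint union of torsors under the connected affine groups $\operatorname{Pic}^0(C')$.

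Such a group has Euler characteristic $1$ if all points of $C'$ have one branch. Otherwise it contains a torus and has Euler characteristic $0$. A point of type $A_{2d}$ has exactly $d+1$ partial normalizations, namely $k[[z^2,z^{2i+1}]]$ for $0\le i\le d$. Hence $e(\overline J(C))=\prod(d_i+1)$, as over $\mathbb C$ [Bea].

### 6.2. Coordinates and equations

Let $\Lambda=\widehat{\mathcal O}_{B,[C]}$. Apply Weierstrass preparation, complete the square, and absorb the square root of a unit into $y$. The universal curve near $P$ then takes the form
$$y^2=W(x)=x^n+a_{n-1}x^{n-1}+\dots+a_0,\qquad a_j\in\mathfrak m_\Lambda.$$

**Lemma 6.1.** *The functions $a_0,\dots,a_{d-1}$, taken over all singular points, form a system of coordinates of $\Lambda$.*

*Proof.* The conductor $\mathfrak c$ of $C$ is $(y,x^d)$ at $P$. Up to multiplication by units of the rings $k[x]/(x^d)$, the differentials of these functions give the restriction map
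$$T_{[C]}B=H^0(\omega_C)\to\omega_C/\mathfrak c\,\omega_C.$$
Its kernel is $H^0(\omega_{\mathbb P^1})=0$, and both sides have dimension $g$. ∎

**Lemma 6.2.** *A deformation of $\nu$ over $A$ is equivalent to a local homomorphism $\Lambda\to A$ together with, at each singular point, a factorization*
$$W=(x-u)Q^2\quad(n\text{ odd}),\qquad W=Q^2\quad(n\text{ even}).$$
*Here $Q=x^d+q_1x^{d-1}+\dots+q_d$, and $u,q_i\in\mathfrak m_A$.*

*Proof.* Let $\mathcal A$ be a deformation of the algebra $\widetilde{\mathcal O}$. Its support $\mathcal C$, defined as in Lemma 3.1, gives the homomorphism $\Lambda\to A$.

The completion of $\mathcal A$ at $P$ is free of rank $2$ over $A[[x]]$. So it has a basis $1,z$ with $z$ of trace zero and $z\equiv y/x^d$ modulo $\mathfrak m_A$. There is a unique such $z$ for which $z^2$ has the form $x-u$ (if $n$ is odd) or equals $1$ (if $n$ is even).

The equation of $\mathcal C$ is the characteristic polynomial of $y$. Hence $y=Qz$ with $Q\in A[[x]]$ and $W=z^2Q^2$. By uniqueness in the preparation theorem, $Q$ is a polynomial of the stated form.

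Conversely, a factorization defines a flat algebra containing $\widehat{\mathcal O}_{\mathcal C,P}$ with quotient of finite length. These algebras glue with $\mathcal O_{\mathcal C}$ on the smooth locus to give $\mathcal A$. ∎

Let $c_j$ be the coefficient of $x^j$ in $(x-u)Q^2$, respectively in $Q^2$. Let $\mathbf c$ be the collection of the $c_j$ with $j<d$ at all singular points. By Lemmas 6.1 and 6.2, $m(C)$ is the length of the quotient of the power series ring in all the $u$ and $q_i$ by the equations
$$c_j-a_j(\mathbf c)=0\qquad(d\le j<n). \tag{6.1}$$
Here the $a_j$ are power series without constant term. The number of equations equals the number of variables.

### 6.3. Calculation

For $1\le i\le d$, the coefficient $c_{n-i}$ is $2q_i$ plus a polynomial in $u,q_1,\dots,q_{i-1}$. We may therefore replace the variables $q_i$ by $v_i=c_{n-i}$.

Give $u$ degree $1$ and $v_i$ degree $i$. For $j<n-d$, the polynomial $c_j$ is homogeneous of degree $n-j>d$. Each of its monomials is thus either $u^{n-j}$, or the product of some $v_i$ with at least one more variable.

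We now assign new weights,
$$w(v_i)=1,\qquad w(u)=\frac1{d+1}.$$
By the previous paragraph, every member of $\mathbf c$ has weighted order greater than $1$, and hence so does every $a_j(\mathbf c)$. Modulo terms of weight greater than $1$, the equations (6.1) at $P$ are therefore
$$v_1,\ \dots,\ v_d,\quad\text{and, if $n$ is odd,}\quad\gamma_d\,u^{d+1},$$
where $\gamma_d$ is the coefficient of $u^{d+1}$ in $c_d$.

To find $\gamma_d$, set all $v_i=0$. Then $Q$ is the polynomial part of
$$x^d(1-u/x)^{-1/2}=\sum_{i\ge0}\binom{2i}{i}4^{-i}u^ix^{d-i}.$$
The first omitted term is $\binom{2d+2}{d+1}4^{-d-1}u^{d+1}x^{-1}$. Consequently
$$\gamma_d=-2\binom{2d+2}{d+1}4^{-d-1}=-4^{-d}\binom{2d+1}{d}.$$

Recall the weighted Bézout inequality. If $r$ power series in $r$ variables of positive weights $w_i$ have weighted orders $o_i$, then their ideal has colength at least $\prod o_i/\prod w_i$. Equality holds if their initial forms vanish simultaneously only at the origin. This reduces to the unweighted statement by substituting powers of new variables.

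In our case $\prod w_i^{-1}=\prod(d_i+1)$. If all the $\gamma_{d_i}$ are nonzero in $k$, we get $m(C)=\prod(d_i+1)$. If one of them vanishes, then one equation has order greater than $1$ and the others have order at least $1$. In that case $m(C)>\prod(d_i+1)$. This proves Theorem 1.6. ∎

## 7. Example: Comparison between the Milnor number and the Euler characteristic

**Example 7.1.** Let $p=3$ and $1\le r\le8$. Let $X_r$ be the relatively minimal elliptic surface
$$y^2=x^3+t^rx+t.$$
It is a rational surface for $r\le4$ and a K3 surface for $r\geq5$. Its fiber $C$ over $t=0$ is the cuspidal cubic, so $e(\overline J(C))=2$ for every $r$.

We first compute $m(C)$ from Theorem 1.2. Near $t=0$ the family $M\to B$ is $X_r\to\mathbb P^1$ itself, and we can take $f=t$. At the cusp, $x$ and $y$ are coordinates on $X_r$, and
$$(1+rt^{r-1}x)\,dt=2y\,dy-t^r\,dx.$$
The critical scheme is thus defined by $(y,t^r)=(y,x^{3r})$. Hence $m(C)=3r$.

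The equations of Section 6 give the same answer. In characteristic $3$ we have
$$(x-u)(x+q)^2=x^3-(u+q)x^2+q(u+q)x-uq^2.$$
Equating this with $x^3+t^rx+t$ gives $u=-q$, $t=q^3$ and $q^{3r}=0$.

So one and the same curve has multiplicity $3,6,\dots,24$, according to the surface in which it lies. For $r=8$ the discriminant is a constant times $t^{24}$, and $C$ is the only rational member of the pencil. Its multiplicity is the whole Yau–Zaslow number $N_1=24$. Of this, $2$ comes from the Euler characteristic and $22$ from the Swan conductor.
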